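\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ph}{{\varphi}}
\newcommand{\si}{{\sigma}}
\newcommand{\gm}{{\gamma}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Absence of spectral gaps]{Reflections, curvature and absence of spectral gaps for regular hyperbolic tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the adjacency operator of the regular hyperbolic tessellation $\{p,q\}$ has gaps in its spectrum. We show that the spectrum is a single interval whenever $p$ or $q$ is even. The same holds if $p$ divides $q$, and for all regular triangulations except possibly $\{3,7\}$. In the remaining cases, we show that zero lies in the spectrum and we bound the number of gaps. The proof writes the density of states below a gap as a sum of charges at vertices, edges and faces. The fractional charges are then removed by copying and pasting regions along mirrors.
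\end{abstract}

\maketitle

\section{Introduction}

Let $\{p,q\}$ be the tessellation of the hyperbolic plane by regular $p$-gons with $q$ of them at each vertex, and let $A$ be its adjacency operator. The ends of the spectrum $\si(A)$ can be estimated in terms of curvature, see \cite{K}. Much less is known about its interior, as there is no Fourier transform that diagonalizes $A$. These operators also model hyperbolic lattices in circuit quantum electrodynamics \cite{KFSH}.

This paper is about a basic open question: is $\si(A)$ an interval? We first list the results. The precise statements are given in the sections that contain their proofs.
\begin{itemize}
\item[(1.)] If $p$ is even, then $\si(A)$ is an interval (Theorem~\ref{t:p} in Section~\ref{s:p}).
\item[(2.)] If $q$ is even, then $\si(A)$ is an interval (Theorem~\ref{t:q} in Section~\ref{s:q}).
\end{itemize}
Let us compare this with earlier work. Periodic operators of this kind have only finitely many gaps, by an argument of Sunada \cite{Su}. The integrated density of states in a gap is restricted by the range of the trace on the group $C^*$-algebra, computed for Fuchsian groups in \cite{MM}. This excludes gaps when $q$ is even and divisible by $p$, as for the standard Cayley graphs $\{4g,4g\}$ of surface groups. To our knowledge, these were the only hyperbolic cases in which the answer was known. In all other cases, torsion in the symmetry group leaves room for gaps.

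Mosseri and Vidal \cite{MV} found numerically that $\{p,3\}$ is gapless for $7\le p\le12$, and (1.) proves this for even $p$. Recent rigorous results concern the regularity of the spectral measure rather than its support. Nachmias \cite{N} proved that $A$ has no eigenvalues, and Bordenave \cite{B} proved logarithmic regularity for surface groups, among others.

For general $p$ and $q$, we obtain the following.
\begin{itemize}
\item[(3.)] Zero lies in $\si(A)$, and there are at most $p/\gcd(p,q)-1$ gaps. In particular, there are none if $p$ divides $q$ (Theorem~\ref{t:all} in Section~\ref{s:zigzag}).
\item[(4.)] If $p=3$ and $q\neq7$, then $\si(A)$ is an interval (Theorem~\ref{t:tri} in Section~\ref{s:tri}).
\end{itemize}
So the question is settled whenever $pq$ is even. We do not settle it for odd $p$ and $q$ beyond (3.) and (4.). In particular, $\{7,3\}$ and $\{3,7\}$ remain open.

The method loosely resembles Keller's copy and paste lemma \cite{K}. There, a degenerate configuration in a planar graph is excluded by pasting copies of it along their boundaries and applying the Gauss--Bonnet formula. Here, the pasted objects are half-planes, strips and wedges. The role of Gauss--Bonnet is played by Proposition~\ref{p:count}, a sum over the cone points of the quotient orbifold.

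Several ideas are borrowed. Proposition~\ref{p:count} rests on the Baum--Connes isomorphism. The index we use is an equivariant version of the flux insertion index of Avron, Seiler and Simon \cite{ASS}. Fractional charges at rotation centres are familiar from crystalline insulators \cite{BLH}, and the gluing rule in Section~\ref{s:q} is the Markov property of the free field \cite{Ne}. The new part is the proof that the charges vanish.

The paper is organized as follows. Section~\ref{s:def} contains the definitions and the counting formula. Section~\ref{s:zigzag} treats the charges at edges, and Sections~\ref{s:p} and~\ref{s:q} treat those at faces. Section~\ref{s:tri} deals with triangulations, and Section~\ref{s:app} collects applications.

\section{Definitions and a counting formula}\label{s:def}

Throughout, $p,q\ge3$ and $1/p+1/q<1/2$, that is, the combinatorial curvature is negative. Let $V$ be the vertex set of $\{p,q\}$, fix $o\in V$, and let $(Af)(x)=\sum_{y\sim x}f(y)$ on $\ell^2(V)$. The symmetry group $W$ is generated by the reflections in the sides of a triangle whose corners are $o$, the midpoint of an edge and the centre of a face. The stabilizers of these corners are dihedral of orders $2q$, $4$ and $2p$.

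Let $\mu$ be the spectral measure of $A$ at $\delta_o$. For $E\in\R\setminus\si(A)$, we write
$$T=A-E,\quad G=T^{-1},\quad P=1_{(-\infty,E)}(A),\quad N(E)=\mu((-\infty,E)).$$
A \emph{gap} is a bounded component of $\R\setminus\si(A)$. By vertex transitivity, $\mu$ has support $\si(A)$. So $0<N(E)<1$ in a gap, and different gaps give different values. Set $g=G(o,o)$ and $\gm=G(x,y)$ for $x\sim y$, which does not depend on the edge. From $TG=1$ we get
\begin{equation}\label{e:diag}
q\gm-Eg=1.
\end{equation}

For an operator $X$ and $S\subseteq V$, let $X_S$ be the compression to $\ell^2(S)$. We write $X>0$ if $X\ge c$ for some $c>0$. We use two standard facts, valid for any invertible self-adjoint $T$ with inverse $G$.
\begin{itemize}
\item[(S1)] $G_S$ is invertible if and only if $T_{V\setminus S}$ is. In this case, $G_S^{-1}$ is the Schur complement of $T_{V\setminus S}$ in $T$, and $T_{V\setminus S}^{-1}$ is the Schur complement of $G_S$ in $G$.
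\item[(S2)] If $B$ is supported on $S\times S$, then $T-B$ is invertible if and only if $1-BG_S$ is. In this case, $((T-B)^{-1})_S=G_S(1-BG_S)^{-1}$.
\end{itemize}
The operator $G$ is a norm limit of polynomials in $A$. So its compression to an orbit of an infinite cyclic subgroup of $W$ is a convolution on $\Z$ with a continuous real symbol. We write $\langle\cdot\rangle$ for the mean of a function on the circle.

We now define the charges. Let $c$ be the midpoint of an edge or the centre of a face, and let $k=2$ or $k=p$, respectively. Let $\rho$ be the rotation about $c$ by $2\pi/k$, and put $Rf=f\circ\rho^{-1}$. Set $\omega=e^{2\pi i/k}$ and $\cH_j=\ker(R-\omega^j)$. Let $\theta$ be the polar angle about $c$ and $U$ the multiplication by $e^{i\theta}$. Then $U\cH_j=\cH_{j-1}$.

Let $\cA$ be the norm closure of the bounded operators of finite range. The angle at $c$ subtended by a segment of bounded length tends to zero at infinity. Hence $U$ commutes with $\cA$ modulo compact operators. For a projection $Q\in\cA$ that commutes with $R$, we can thus define the Fredholm indices
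$$\ind_j(Q)=\ind\big(QUQ:Q\cH_j\to Q\cH_{j-1}\big).$$
They are constant along norm continuous paths of such projections, and $\ind_j(1-Q)=-\ind_j(Q)$. We call $Q$ \emph{neutral at $c$} if all of them vanish.

\begin{Proposition}[Counting formula]\label{p:count}
For $E\notin\si(A)$, there are integers $n_v,n_e,n_f$ such that
$$N(E)=n_v+\frac q2\,n_e+\frac qp\,n_f .$$
If $P$ is neutral at the midpoints of edges, then $n_e$ is even. If $P$ is neutral at the centres of faces, then $p$ divides $n_f$.
\end{Proposition}

\begin{proof}
We use the following known fact: $K_0(C_r^*W)$ is generated by the classes of projections in the group algebras of the three corner stabilizers, see \cite{SG}. To recall the reason, $W$ acts properly on the hyperbolic plane, so its assembly map is an isomorphism \cite{HK}. The plane is a two-dimensional model for $\underline EW$, so $K_0$ is an extension of the Bredon homology group $H_2$ by $H_0$, see \cite{MiV}. Here $H_0$ is a quotient of the sum of the three representation rings. Moreover $H_2=0$, since the boundary of the only $2$-cell consists of nonzero regular representations.

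Embed $\ell^2(V)$ isometrically in $\ell^2(W)$ as the functions that are constant on cosets $wW_o$. Then $P$ becomes right convolution by a projection in $C_r^*W$ of trace $N(E)/2q$. Write its class as a sum of classes induced from virtual representations $\pi_v,\pi_e,\pi_f$ of the three stabilizers, of dimensions $n_v,n_e,n_f$. The class induced from a representation $\pi$ of $W_x$ has trace $\dim\pi/|W_x|$. This gives the formula.

Fix an interior point $x_0$ of the fundamental triangle. Define $U$ on $\ell^2(W)$ as multiplication by $e^{i\theta(wx_0)}$, and let $R$ act on the left. This agrees with the previous $U$ up to a compact operator. Both $R$ and $U$ commute with $C_r^*W$ modulo compacts, and $R$ does so exactly. So $\ind_j$ extends to a homomorphism $K_0(C_r^*W)\to\Z$.

Consider the projection induced from a representation $\pi$ of $W_x$. Its range is a direct sum of finite-dimensional fibres over the points $y\in Wx$. Up to a compact operator, $U$ acts as the scalar $e^{i\theta(y)}$ on the fibre over $y\ne c$, and as $0$ on the fibre over $c$. Therefore $\ind_j$ vanishes if $c\notin Wx$. If $c=x$, it equals $m_j-m_{j-1}$, where $m_j$ is the multiplicity of $\omega^j$ in $\pi(\rho)$.

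Thus, if $P$ is neutral at $c$, all $k$ multiplicities in the virtual representation at $c$ coincide. Its dimension is then divisible by $k$.
\end{proof}

\begin{Lemma}\label{l:split}
Let $D\subseteq V$ lie in an open half-plane that does not contain $c$, and let the $k$ sets $\rho^mD$ be disjoint. If $Q_0\in\cA$ is a projection supported on $D\times D$, then $Q=\sum_mR^mQ_0R^{-m}$ is neutral at $c$.
\end{Lemma}

\begin{proof}
Restriction to $D$ identifies each $Q\cH_j$ with the range of $Q_0$, and $QUQ$ with $Q_0e^{i\theta}Q_0$. Choose a continuous branch of $\theta$ on the half-plane. Then $Q_0e^{is\theta}Q_0$, $0\le s\le1$, is a path of Fredholm operators that starts at the identity.
\end{proof}

\section{Cutting along a zigzag}\label{s:zigzag}

This section proves the part of the result that holds for all $p$ and $q$.

\begin{Thm}\label{t:all}
We have $0\in\si(A)$. For $E\notin\si(A)$, the projection $P$ is neutral at the midpoints of edges, and $N(E)$ is an integer multiple of $\gcd(p,q)/p$. In particular, there are at most $p/\gcd(p,q)-1$ gaps.
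\end{Thm}

The idea is to weaken the edges that cross a suitable geodesic. Reversing their sign is a gauge transformation, and translation invariance then shows that $E$ stays outside the spectrum on the way.

Take an edge $z_0z_1$ and a face containing it. Let $h$ be the half-turn about the midpoint of the edge, and let $s$ be the reflection in the bisector of the corner of the face at $z_0$. Both preserve the geodesic through the midpoints of the two edges at this corner. The product $hs$ is a glide reflection along this geodesic. Put $z_n=(hs)^nz_0$.

The segment between the two midpoints lies in the face, and its images cover the geodesic. So the geodesic contains no vertex and crosses exactly the edges $z_nz_{n+1}$. The $z_n$ lie alternately on its two sides. Let $B$ be the adjacency operator of this \emph{zigzag}. Its symbol is $2\cos\ph$. Let $\hat g$ be the symbol of $G$ on the zigzag, and put
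$$b(\ph)=1-4\hat g(\ph)\cos\ph .$$

\begin{Lemma}\label{l:zigzag}
We have $b>0$ and $b(\ph+\pi)=1/b(\ph)$. Moreover $\gm\le0$, and $T-tB$ is invertible for $0\le t\le2$.
\end{Lemma}

\begin{proof}
Let $\epsilon$ be multiplication by $\pm1$ on the two sides of the geodesic. Then $T-2B=\epsilon T\epsilon$ is invertible. By (S2), $b$ has no zero. Since $b$ is continuous and $b(\pi/2)=1$, it is positive. Hence $1-2t\hat g\cos\ph>0$ for $0\le t\le 2$, and (S2) shows that $T-tB$ is invertible.

Compressing $\epsilon G\epsilon=(T-2B)^{-1}$ to the zigzag gives $\hat g(\ph+\pi)=\hat g(\ph)/b(\ph)$. This is equivalent to $b(\ph+\pi)=1/b(\ph)$. Finally,
$$1-4\gm=\langle b\rangle=\tfrac12\langle b+1/b\rangle\ge1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
By \eqref{e:diag} and Lemma~\ref{l:zigzag}, every $E\notin\si(A)$ satisfies $Eg\le-1$. So $E\ne0$.

The operators $T-tB$, $0\le t\le1$, are invertible and commute with $h$. Their negative spectral projections form a continuous path in $\cA$ that starts at $P$. At $t=1$, the two sides of the geodesic are decoupled, and $h$ exchanges them. By Lemma~\ref{l:split}, $P$ is neutral at the midpoint of $z_0z_1$, hence at all midpoints. Proposition~\ref{p:count} gives $N(E)\in\Z+(q/p)\Z$.
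\end{proof}

By Proposition~\ref{p:count} and Theorem~\ref{t:all}, neutrality at the centres of faces makes $N(E)$ an integer. Thus:
\begin{equation}\label{e:crit}
\text{if $P$ is neutral at the centres of faces, then $E$ is not in a gap.}
\end{equation}

\section{Even face degree}\label{s:p}

\begin{Thm}\label{t:p}
If $p$ is even, then $\si(A)=[-\|A\|,\|A\|]$.
\end{Thm}

The idea is that a magnetic flux through one face can be represented by phases on the edges crossing a mirror. We show that no such phases move $E$ into the spectrum.

Let $p$ be even and $E\notin\si(A)$. The perpendicular bisector of an edge is a mirror. It crosses a sequence of faces through their centres and through the midpoints of opposite edges $x_ny_n$, $n\in\Z$. It contains no vertex.

The line of the edge $x_0y_0$ is a mirror perpendicular to the bisector. As $p$ is even, so is the perpendicular through the next face centre. The product of these two reflections maps $x_n$ to $x_{n+1}$ and $y_n$ to $y_{n+1}$. Let $S=\{x_n,y_n\mid n\in\Z\}$, and let $B$ now denote the adjacency operator of the disjoint edges $x_ny_n$.

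\begin{Lemma}\label{l:mirror}
If $B'$ is supported on $S\times S$ and $\|B'\|\le1$, then $T-B+B'$ is invertible.
\end{Lemma}

\begin{proof}
Split $\ell^2(S)$ into the functions that are even and odd under the reflection in the bisector. On these subspaces, $B$ acts as $+1$ and $-1$. The operator $G_S$ acts by symbols $G_+$ and $G_-$ with $\langle G_\pm\rangle=g\pm\gm$.

Multiplication $\epsilon$ by $\pm1$ on the two sides exchanges the two subspaces, and $\epsilon T\epsilon=T-2B$. By (S2), $1-2G_+$ has no zero and $G_-=G_+/(1-2G_+)$. That is,
$$(1-2G_+)(1+2G_-)=1 .$$
So both factors have the same constant sign. The mean of their sum is $2-4\gm>0$ by Lemma~\ref{l:zigzag}. Hence both are positive.

By (S2), $T-B$ is invertible, and its inverse has the symbols $G_+/(1-G_+)$ and $G_-/(1+G_-)$ on $S$. These are continuous and have modulus less than $1$, because $1\mp2G_\pm>0$. One more application of (S2) finishes the proof.
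\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:p}]
Let $c$ be the centre of a face on the bisector. For $x\sim y$, let $\delta(x,y)\in(-\pi,\pi)$ be the signed angle from $y$ to $x$ seen from $c$. For $0\le\alpha\le1$, let $A_\alpha$ have the entries $e^{i\alpha\delta(x,y)}$ on edges. Then $A_\alpha$ commutes with $R$, the difference $A_\alpha-A$ is compact, and $A_1=UAU^*$.

Choose a branch of $\theta$ that jumps across one half of the bisector. Conjugation by $e^{i\alpha\theta}$ turns $A_\alpha$ into $A-B+B'$, where $B'$ arises from $B$ by inserting phases. By Lemma~\ref{l:mirror}, $E\notin\si(A_\alpha)$.

So the projections $P_\alpha=1_{(-\infty,E)}(A_\alpha)$ depend continuously on $\alpha$, commute with $R$, and differ from $P$ by compact operators. Therefore $P_\alpha:P\cH_j\to P_\alpha\cH_j$ has index zero for all $\alpha$. As $P_1=UPU^*$, the map $PU^*P:P\cH_j\to P\cH_{j+1}$ has index zero, and so has its adjoint. Thus $P$ is neutral at $c$.

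By \eqref{e:crit}, there are no gaps. The spectrum is symmetric since the graph is bipartite.
\end{proof}

\section{Even vertex degree}\label{s:q}

\begin{Thm}\label{t:q}
If $q$ is even, then $\si(A)$ is an interval.
\end{Thm}

For odd $p$, the previous argument is not available, and we delete vertices instead. We show that $G$ is definite on one mirror, then on any two mirrors, and finally on a pinwheel of rays around a face. Deleting the pinwheel cuts the graph into $p$ congruent wedges without changing the indices.

Let $q$ be even and $E\notin\si(A)$. A \emph{line} is a geodesic that contains an edge. Every line is a union of edges and is a mirror. We identify lines and rays with their vertex sets. Deleting a line separates its two sides.

\begin{Lemma}\label{l:line}
Either $G_L>0$ for all lines $L$, or $-G_L>0$ for all lines $L$.
\end{Lemma}

\begin{proof}
The operator $T_{V\setminus L}$ consists of two copies of the restriction of $T$ to the functions that are odd under the reflection in $L$. So it is invertible, and by (S1) so is $G_L$. The bisector of an edge of $L$ and the perpendicular to $L$ at a vertex are mirrors. Hence translation along $L$ by one edge is a symmetry, and $G_L$ has a continuous real symbol without zeros. All lines are congruent.
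\end{proof}

For the rest of this section, we replace $T$ by $-T$ if necessary, so that $G_L>0$. We call $S\subseteq V$ \emph{positive} if $G_S>0$. Subsets of positive sets are positive. If $S$ is positive, then by (S1) a set $S\cup S'$ is positive if and only if $T_{V\setminus S}^{-1}>0$ on $S'\setminus S$. Since $T_{V\setminus S}^{-1}$ is block diagonal with respect to the components of $V\setminus S$, we obtain a gluing rule.
\begin{itemize}
\item[(M)] If $S\cup S'$ and $S\cup S''$ are positive and no path in $V\setminus S$ joins $S'$ to $S''$, then $S\cup S'\cup S''$ is positive.
\end{itemize}

\begin{Lemma}[Copy and paste lemma]\label{l:pair}
The union of any two lines is positive.
\end{Lemma}

\begin{proof}
We paste copies of the region between two lines into a chain or a cycle, and then switch off the interaction between consecutive walls.

\emph{The walls.} If the two lines are disjoint, let $\ell_n$, $n\in\Z$, be the consecutive mirrors of the infinite dihedral group that they generate. If they meet, they do so at a vertex $v$. In this case, replace $T$ by $T_{V\setminus\{v\}}$ and $G$ by its inverse, and let $\ell_n$, $n\in\Z/q\Z$, be the $q$ open rays of lines at $v$. The new $G$ is still positive on every line through $v$, with $v$ removed. In both cases, it suffices to show that $\mathcal S=\bigcup_n\ell_n$ is positive.

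The region $C$ between $\ell_0$ and $\ell_1$ is a fundamental domain for the group generated by the reflections in the walls. We claim that $T_C$ is invertible. In the cyclic case, odd reflection across all walls identifies $T_C$ with the restriction of $T$ to an invariant subspace. In the infinite case, extend an approximate null vector of $T_C$ by odd reflection to $m$ consecutive copies of $C$. The only new errors lie on the two outer walls and have relative size $O(m^{-1/2})$. This would contradict the invertibility of $T$.

By (S1), $\Lambda=G_{\mathcal S}^{-1}$ exists, and it couples only equal or consecutive walls. Use the reflections to identify all even walls with $\ell_0$ and all odd walls with $\ell_1$. Then $\Lambda$ has diagonal blocks $a$ on even walls and $a'$ on odd walls. It has one and the same block $\beta$ between an even wall and each of its two neighbours. Let $\Lambda_t$ be obtained by replacing $\beta$ with $t\beta$. Fourier transformation in $n$ decomposes $\Lambda_t$ into the operators $M(t\cos\kappa)$, where
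$$M(x)=\begin{pmatrix}a&2x\beta\\2x\beta^*&a'\end{pmatrix}.$$
Here $\kappa\in[0,\pi)$ in the infinite case, and $\kappa\in[0,\pi)\cap(2\pi/q)\Z$ in the cyclic case.

\emph{Invertibility of $M(x)$ for $|x|\le1$.} In the infinite case, this follows from the invertibility of $\Lambda$ and continuity in $x$.

In the cyclic case, multiply the block between $\ell_{-1}$ and $\ell_0$ by a phase $e^{i\alpha}$, and its adjoint by $e^{-i\alpha}$. This shifts the allowed values of $\kappa$ by $\pm\alpha/q$. So it suffices to show that the twisted operator is invertible for every $\alpha$.

Let $\ell=\ell_0\cup\ell_{q/2}$. Off $\ell$, the twisted operator consists of two copies of the odd part of $\Lambda$, which is invertible. For $\alpha=0$, the Schur complement on $\ell$ is $\Lambda_\ell-2\Sigma=G_\ell^{-1}>0$, where $\Sigma$ is the contribution of either half of the cycle. Let $Z$ be the phase on $\ell_0$ and $1$ on $\ell_{q/2}$. As $q\ge4$, these two walls are not consecutive, so $Z$ commutes with $\Lambda_\ell$. The twisted Schur complement is therefore
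$$\Lambda_\ell-\Sigma-Z^*\Sigma Z=\tfrac12\big(G_\ell^{-1}+Z^*G_\ell^{-1}Z\big)>0.$$
This proves the invertibility of $M(x)$. Consequently, $\Lambda_t$ is invertible for $0\le t\le1$ in both cases.

\emph{The sign.} Let $\ell=\ell_0$ in the infinite case and $\ell=\ell_0\cup\ell_{q/2}$ in the cyclic case. Each $\Lambda_t$ commutes with the reflection in $\ell$. As in Lemma~\ref{l:line}, it follows that $(\Lambda_t^{-1})_\ell$ is invertible. This operator is self-adjoint and continuous in $t$, and it equals $G_\ell>0$ at $t=1$. So it is positive at $t=0$, which gives $a>0$.

The same argument at $\ell_1$ gives $a'>0$. Hence $\Lambda_0>0$. As all $\Lambda_t$ are invertible, we conclude that $\Lambda=\Lambda_1>0$.
\end{proof}

Let $F$ be a face with centre $c$ and consecutive vertices $v_j$, $j\in\Z/p\Z$. Let $L_j$ be the line through $v_j$ and $v_{j+1}$, and let $\Pi_j$ be its open side that does not contain $c$. The angles of $F$ are at most $\pi/2$. So, by the Gauss--Bonnet formula, the lines of non-consecutive edges are disjoint.

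Let $Y_j\subset L_j$ be the closed ray that starts at $v_j$ and points away from $v_{j+1}$. These rays are pairwise disjoint, and $Y_{j+1}\setminus\{v_{j+1}\}\subset\Pi_j$. We call $Y=\bigcup_jY_j$ the \emph{pinwheel} of $F$.

\begin{Lemma}\label{l:pin}
The pinwheel is positive.
\end{Lemma}

\begin{proof}
Let $2\le j\le p-2$. The line $L_0$ lies on the side of $L_j$ that contains $c$, while $Y_{j+1}\setminus L_j$ lies on the other side. By Lemma~\ref{l:pair} and (M) with $S=L_j$, the set $L_0\cup L_j\cup Y_{j+1}$ is positive. Hence so is $L_0\cup Y_j\cup Y_{j+1}$.

We show by induction that $L_0\cup Y_2\cup\dots\cup Y_j$ is positive for $2\le j\le p-1$. For $j=2$, this follows from Lemma~\ref{l:pair}. For the step from $j\le p-2$ to $j+1$, consider the curve made of $Y_j$, the diagonal of $F$ from $v_j$ to $v_0$, and $Y_0$. It separates $Y_2,\dots,Y_{j-1}$ from $Y_{j+1}$, and it meets the graph only in $L_0\cup Y_j$. So (M) applies with $S=L_0\cup Y_j$.

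Finally, $Y_2,\dots,Y_{p-1}$ lie on the side of $L_0$ that contains $c$, while $Y_1\setminus L_0\subset\Pi_0$. The set $L_0\cup Y_1$ is positive by Lemma~\ref{l:pair}. By (M) with $S=L_0$, the set $L_0\cup Y_1\cup\dots\cup Y_{p-1}$ is positive, and it contains $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:q}]
By Lemma~\ref{l:pin}, the operators
$$G^{(t)}=G-G1_Y(t^{-1}+G_Y)^{-1}1_YG,\qquad 0<t\le\infty,$$
together with $G^{(0)}=G$, form a continuous path in $\cA$. They commute with the rotation about $c$. For finite $t$, we have $G^{(t)}=(T+t1_Y)^{-1}$, and $T+t1_Y\ge-\|T\|$. So the negative spectrum of $G^{(t)}$ stays in $(-\infty,-1/\|T\|]$. Hence the negative spectral projections $Q_t$ of $G^{(t)}$ form a continuous path for $0\le t\le\infty$, and $Q_0$ is $P$ or $1-P$.

By (S1), $G^{(\infty)}$ equals $T_{V\setminus Y}^{-1}$ off $Y$, and it vanishes on $Y$. The face and its pinwheel cut the plane into $p$ wedges. These are permuted cyclically by the rotation, and no edge joins two of them. The wedge adjacent to the edge $v_0v_1$ lies in $\Pi_0$.

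By Lemma~\ref{l:split}, $Q_\infty$ is neutral at $c$. Hence so is $P$, and \eqref{e:crit} finishes the proof.
\end{proof}

\section{Triangulations}\label{s:tri}

\begin{Thm}\label{t:tri}
If $p=3$ and $q\ge8$, then $\si(A)$ is an interval.
\end{Thm}

\begin{proof}
By Theorems~\ref{t:all} and~\ref{t:q}, we may assume $q\ge11$. Suppose that $E$ lies in a gap. Then $|E|<q$, and $N(E)\in\{1/3,2/3\}$ by Theorem~\ref{t:all}. We show that $E$ is too close to an end of the spectrum for this.

Put $y=-\gm\ge0$ and write $b=e^w$ in Lemma~\ref{l:zigzag}, so that $w(\ph+\pi)=-w(\ph)$. As $p=3$, the vertices $z_0$ and $z_2$ are adjacent. Therefore
$$\langle\cosh w\rangle=1+4y,\qquad\langle\sinh w\cos\ph\rangle=-4\langle\hat g\cos^2\ph\rangle=-2(g-y).$$
The Cauchy--Schwarz inequality gives
$$4(g-y)^2\le\langle\cosh w-1\rangle\,\langle(\cosh w+1)\cos^2\ph\rangle\le4y(4y+1).$$
With \eqref{e:diag}, this becomes
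$$(1+(q+E)y)^2\le E^2y+4E^2y^2 .$$
This is impossible if both $2(q+E)\ge E^2$ and $q+E\ge2|E|$. Hence $E>\sqrt{2q}$ or $E<-e$, where $e=\min\{q/3,\sqrt{2q+1}-1\}$.

Counting closed walks shows that the first four moments of $\mu$ are $0$, $q$, $2q$ and $2q^2+3q$. If $E>\sqrt{2q}$, then Cantelli's inequality gives $1-N(E)\le q/(q+E^2)<1/3$, a contradiction.

Let $E<-e$. The polynomials $1$, $x$ and $r(x)=x^2-2x-q$ are orthogonal in $L^2(\mu)$, with squared norms $1$, $q$ and $q^2-q$. Put
$$K(x)=1-\frac{ex}{q}+\frac{r(-e)r(x)}{q^2-q},$$
so that $\int K^2d\mu=K(-e)$. For $q=11$, we have $e=11/3$, $r(-e)=88/9$ and $K(-e)>3.09$. For $q\ge12$, we have $e^2=2q-2e$, $r(-e)=q$ and $e\le q/3$, so $K(-e)>1+4/3+1$.

In both cases, $K$ is decreasing on $(-\infty,-e]$. Therefore $N(E)\le1/K(-e)<1/3$, again a contradiction.
\end{proof}

\section{Applications}\label{s:app}

In this section, assume that $pq$ is even, or that $p$ divides $q$, or that $p=3$ and $q\ne7$.

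\subsection{Laplacians and the density of states}
The Laplacians $q-A$ and $1-A/q$ have connected spectrum. Since $A$ has no eigenvalues \cite{N}, the function $\lambda\mapsto\mu((-\infty,\lambda])$ is a homeomorphism from $\si(A)$ onto $[0,1]$.

\subsection{Finite lattices}
Consider finite quotients of $\{p,q\}$ whose injectivity radii tend to infinity. The moments of their eigenvalue distributions converge to those of $\mu$. So every nonempty open subinterval of $\si(A)$ eventually contains a fixed positive proportion of their eigenvalues.

\subsection{Line graphs}
Let $A'$ be the adjacency operator of the line graph. For $q=3$, this is a hyperbolic kagome lattice, compare \cite{KFSH}. The vertex-edge incidence operator $I$ satisfies $II^*=q+A$ and $I^*I=2+A'$. It has a kernel, because its domain has von Neumann dimension $q/2>1$ per vertex. Hence
$$\si(A')=\{-2\}\cup(q-2+\si(A)).$$
Negative curvature gives a positive Cheeger constant \cite{K}, so $\|A\|<q$. Thus $A'$ has exactly one gap, the one above the flat band at $-2$.

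\end{document}
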